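\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic functions of controlled L\'evy processes]{On harmonic functions of controlled symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Isaacs equations built from generators of symmetric L\'evy processes. The L\'evy measures may be singular, they need not be comparable with each other, and each generator may have its own order in $[0,2]$. In this generality there is no H\"older estimate for equations with measurable coefficients. We prove that the nonlinear equations nevertheless have the same critical H\"older exponent in $[0,1]$ as the harmonic functions of the individual processes, and we determine this exponent from the L\'evy measures. The sufficiency of our criterion requires no scaling condition. For generators without a definite order we show that the linear estimates may hold while the nonlinear ones fail.
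\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of nonlinear non-local equations rests largely on the estimate of Krylov and Safonov. Mimica \cite{Mi} showed that this estimate fails for geometric stable processes. He obtained a logarithmic modulus of continuity for their harmonic functions and asked whether H\"older estimates hold for these and other processes of order zero. We treat this question for general symmetric L\'evy processes and for all Isaacs equations that can be formed from them.

The generator of a symmetric L\'evy process in $\R^d$, $d\ge1$, has the form
\[
 Lu(x)=\tr(a\nabla^2u(x))+\frac12\int\bigl(u(x+h)+u(x-h)-2u(x)\bigr)\,\nu(dh),
\]
where $a$ is a non-negative definite matrix and $\nu$ is a symmetric L\'evy measure. Its strength at scale $r$, in total and in the direction of a unit vector $e$, is measured by Pruitt's functions \cite{Pr}
\[
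 P(r)=\frac{\tr a}{r^2}+\int\Bigl(1\wedge\frac{|h|^2}{r^2}\Bigr)\nu(dh),\quad
 P(r,e)=\frac{\langle ae,e\rangle}{r^2}+\int\Bigl(1\wedge\frac{\langle h,e\rangle^2}{r^2}\Bigr)\nu(dh).
\]

Throughout, $\cL$ is a family of such generators with $0<\inf_{\cL}P(1)\le\sup_{\cL}P(1)<\infty$. This is only a normalization, and the two bounds enter no estimate. We consider bounded viscosity solutions (see Section \ref{sec:prelim}) of
\begin{equation}\label{eq:isaacs}
 \inf_i\sup_j L_{ij}u=0,\qquad L_{ij}\in\cL,
\end{equation}
with arbitrary index sets. This is the equation for harmonic functions of a process whose generator is chosen by two competing players.

We say that the members of $\cL$ \emph{have orders} if there are numbers $\alpha_L\in[0,2]$ and, for every $\eps>0$, a constant $C_\eps$ independent of $L\in\cL$ such that
\begin{equation}\label{eq:order}
 C_\eps^{-1}\Bigl(\frac rs\Bigr)^{\alpha_L-\eps}\le\frac{P(s)}{P(r)}\le C_\eps\Bigl(\frac rs\Bigr)^{\alpha_L+\eps},\qquad 0<s\le r\le1.
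\end{equation}
No relation between the orders of different members is required.

{\bf Example 1:} For a subordinate Brownian motion with Laplace exponent $\phi$ one has $P(r)\asymp\phi(r^{-2})$. By Potter's bounds, \eqref{eq:order} holds for every finite family of the processes considered in \cite{Mi}. Thus $\Delta$, $-(-\Delta)^{1/4}$ and the variance gamma generator $-\log(1-\Delta)$, of orders $2$, $\frac12$ and $0$, may occur in the same equation.

{\bf Example 2:} Symmetric stable processes with arbitrary indices and arbitrary, possibly singular, spectral measures satisfy \eqref{eq:order} with $C_\eps=1$.

{\bf Example 3:} Let $a=0$ and $\nu(dh)=\kappa(h)|h|^{-d-\alpha}e^{-|h|}\,dh$, where $\alpha\in[0,2)$ and $\kappa$ is even, homogeneous of degree zero and $1\le\kappa\le2$. The order is $\alpha$. We will see that for $\alpha=0$ the validity of H\"older estimates depends on $\kappa$.

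Let $\gamma\in(0,1)$. The estimate we are interested in reads
\begin{equation}\label{eq:H}
 |u(x)-u(y)|\le c\|u\|_\infty\Bigl(\frac{|x-y|}{r}\Bigr)^\gamma\quad\text{for all } x,y\in B_{r/4}(0).
\end{equation}
To state our criterion for it, put $\chi(t)=(t-1)_+\wedge1$ and let
\[
 \nu_r(dh)=\chi(|h|/r)\,\nu(dh)
\]
be the part of $\nu$ that describes jumps larger than $r$. We write $\mu^v$ for the translate of a measure $\mu$ by $v\in\R^d$, and $\|\cdot\|$ for the total variation norm. For $A\ge1$ consider the following conditions:
\begin{itemize}
\item[{\bf (A-1)}] $P(r)\le A\,P(r,e)$ for all $r\in(0,1]$ and $|e|=1$;
\item[{\bf (A-2)}] $\|\nu_r^v-\nu_r\|\le A\,(|v|/r)^\gamma P(|v|)$ whenever $0<|v|\le r\le1$.
\end{itemize}
The first says that the process moves in every direction. The second balances the roughness of large jumps against the activity of small ones.

Our main theorem shows that the nonlinear equations are as regular as the linear ones.

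\begin{Thm}\label{tm:main}
Assume that the members of $\cL$ have orders, and let $\gamma_0\in(0,1]$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $\gamma\in(0,\gamma_0)$ there is $c$ such that \eqref{eq:H} holds whenever $r\le1$, $L\in\cL$, $u\in C_b^2(\R^d)$ and $Lu=0$ in $B_r(0)$.
\item[(ii)] For every $\gamma\in(0,\gamma_0)$ there is $c$ such that \eqref{eq:H} holds whenever $r\le1$ and $u$ is a viscosity solution in $B_r(0)$ of an equation of the form \eqref{eq:isaacs}.
\item[(iii)] For every $\gamma\in(0,\gamma_0)$ there is $A$ such that all $L\in\cL$ satisfy {\rm(A-1)} and {\rm(A-2)}.
\end{itemize}
\end{Thm}

The implication from (iii) to (ii) does not need \eqref{eq:order}, loses nothing in the exponent, and allows running costs.

\begin{Thm}\label{tm:suff}
Let $\gamma\in(0,1)$ and assume that all $L\in\cL$ satisfy {\rm(A-1)} and {\rm(A-2)} with the same $A$. Let $r\le1$ and let $u$ be a viscosity solution of
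\begin{equation}\label{eq:isaacs-f}
 \inf_i\sup_j\,(L_{ij}u+f_{ij})=0
\end{equation}
in $B_r(0)$, where the functions $f_{ij}$ are uniformly bounded and
\[
 |f_{ij}(x)-f_{ij}(y)|\le F\,(|x-y|/r)^\gamma P_{ij}(|x-y|),\qquad x,y\in B_r(0),\ x\ne y.
\]
Then
\[
 |u(x)-u(y)|\le c\,(\|u\|_\infty+F)\Bigl(\frac{|x-y|}r\Bigr)^\gamma\quad\text{for all }x,y\in B_{r/4}(0),
\]
where $c$ depends only on $d$, $\gamma$ and $A$.
\end{Thm}

Every isotropic unimodal process satisfies (A-1) and (A-2) with $A=A(d)$. Hence \eqref{eq:H} holds for each $\gamma<1$, with $c=c(d,\gamma)$, for all equations built from subordinate Brownian motions. In Example 3 the critical exponent is $1\wedge(\alpha+s)$, where $s$ is the $L^1$ smoothness index of $\kappa$ (see Section \ref{sec:ex}).

Let us compare this with earlier work. For linear equations, H\"older estimates for operators of positive order go back to \cite{BL,Si}, and general stable generators are treated in \cite{Sz,RS}. At order zero, the question of \cite{Mi} was settled for geometric stable and many other isotropic processes by the gradient estimates of \cite{KR}; see also \cite{GK}. H\"older estimates for linear operators with $C^1$ kernels comparable to $|h|^{-d}$ were obtained recently in \cite{BRSS}.

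For nonlinear equations, the theory of \cite{CS} and its extensions \cite{Kr,Se,SS,KL,Ki} start from an estimate for measurable coefficients and require common bounds on the kernels; see \cite{FR} for an account. For integrable kernels that approach gives regularity down to a positive scale \cite{KSS}. The Bernstein technique of \cite{CDV} covers convex equations built from superpositions of fractional Laplacians.

The route through measurable coefficients is closed in our setting. At order zero it yields a logarithmic modulus \cite{KM}, and no H\"older estimate is true (see Subsection \ref{sub:limits}). It is also not a general principle that linear estimates pass to nonlinear equations: assumption \eqref{eq:order} cannot be omitted from Theorem \ref{tm:main}.

\begin{Prop}\label{prop:count}
There is a family $\cL=\{L_+^\delta,L_-^\delta: 0<\delta<\frac14\}$ on $\R$ which satisfies statement {\rm(i)} of Theorem \ref{tm:main} with $\gamma_0=1$, and there are uniformly bounded solutions $u_\delta$ of
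\[
 \max(L^\delta_+u_\delta,L^\delta_-u_\delta)=0\quad\text{in }(-1,1)
\]
which are not equicontinuous at $0$.
\end{Prop}

We make no claim about the endpoint $\gamma=\gamma_0$ in Theorem \ref{tm:main}, or about $x$-dependent L\'evy measures.

The proof of Theorem \ref{tm:suff} begins, as in the method of Ishii and Lions \cite{IL,BCI}, with a pair $x_0$, $x_0+v$ at which the desired estimate fails most. That method uses jumps almost parallel to $v$, and here there may be none. Instead we follow the maximum of the increment $u(x)-u(x+v)$, as in the classical proof of the Choquet--Deny theorem. Strict concavity of $t^\gamma$ prevents this increment from being nearly maximal at both $x$ and $x+tv$. We then show that at each scale every generator has one of two properties. Either its small jumps are strong enough for a Hopf barrier, or its larger jumps overlap with their translates. The use of such an overlap is related to the refined basic coupling of \cite{LW}. One test function serves both cases, and this is why the generators need not be comparable.

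Section \ref{sec:prelim} fixes the notions we use. The alternative just described is proved in Section \ref{sec:levy}. In Section \ref{sec:diff} we deduce difference estimates for L\'evy measures from the regularity of harmonic functions. The two theorems are proved in Section \ref{sec:reg}. Section \ref{sec:ex} contains examples and the proof of Proposition \ref{prop:count}.

{\bf Notation.} $B_r(x)$ is the open ball, $B_r=B_r(0)$, and $\|u\|_\infty$ is the supremum of $|u|$ over $\R^d$. For a function $k$ on $\R^d$ we put $k_\rho=\rho^{-d}k(\cdot/\rho)$. We fix a non-negative $\varphi\in C_c^\infty(B_1)$ with integral one. The value of $c$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy processes and harmonic functions}

Directly from the definition,
\begin{equation}\label{eq:mono}
 P(r)\le P(s)\le (r/s)^2P(r),\qquad 0<s\le r,
\end{equation}
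and the same is true for $P(\cdot,e)$. Moreover,
\begin{equation}\label{eq:parts}
 \|\nu_r\|\le\nu(|h|>r)\le P(r),\qquad \tr a+\int_{|h|\le r}|h|^2\,\nu(dh)\le r^2P(r).
\end{equation}

\begin{Lem}\label{lem:harm}
Let $X$ be the process generated by $L\ne0$, let $\tau=\inf\{t\ge0:X_t\notin B_r\}$, and put $u(x)=\E_xg(X_\tau)$ for a bounded Borel function $g$.
\begin{itemize}
\item[(a)] $\E_x\tau\le36/P(r)$ for all $x$.
\item[(b)] If $k\in C_c^\infty(B_\rho)$ and $\rho<r$, then $L(k*u)=0$ in $B_{r-\rho}$.
\end{itemize}
\end{Lem}

\proof
(a) Let $\psi$ be a smooth radially non-decreasing function with bounded derivatives such that $\psi(x)=|x|^2/r^2$ for $|x|\le5r$ and $\psi\le36$. For $x\in B_r$, the quantity $\frac12(\psi(x+h)+\psi(x-h))-\psi(x)$ equals $|h|^2/r^2$ if $|h|\le4r$ and is at least $8$ otherwise. Thus $L\psi\ge P(r)$ in $B_r$, and Dynkin's formula gives the claim.

(b) Let $U$ be a small ball centered at $x\in B_{r-\rho}$ and let $\tau_U$ be its exit time. By the strong Markov property and translation invariance, $u(x-y)=\E_xu(X_{\tau_U}-y)$ for $|y|<\rho$. Integrating against $k$ and using Dynkin's formula we get $\E_x\int_0^{\tau_U}L(k*u)(X_t)\,dt=0$. Since $L(k*u)$ is continuous and $U$ is arbitrarily small, $L(k*u)(x)=0$.
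\qed

\subsection{Viscosity solutions}

For $\sigma>0$ write $L=L^\sigma+T^\sigma$, where
\[
 T^\sigma u(x)=\int_{|h|>\sigma}(u(x+h)-u(x))\,\nu(dh)
\]
and $L^\sigma$ contains the Gaussian part and the jumps with $|h|\le\sigma$. Note that $L^\sigma\psi(x)$ makes sense for every locally bounded Borel function $\psi$ with a second order Taylor expansion at $x$.

A \emph{viscosity solution} of \eqref{eq:isaacs-f} in an open set $D$ is a bounded Borel function $u$ on $\R^d$ which is continuous in $D$ and has the following property. If $\overline{B_\sigma(x)}\subset D$, $\psi$ is of class $C^2$ near this ball, and $u-\psi$ attains its maximum over the ball at $x$, then
\[
 \inf_i\sup_j\bigl(L_{ij}^\sigma\psi(x)+T^\sigma_{ij}u(x)+f_{ij}(x)\bigr)\ge0;
\]
at a minimum the opposite inequality holds. Bounded classical solutions are viscosity solutions. The only fact about this notion that we need is Lemma \ref{lem:visc}.

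\section{L\'evy measures}\label{sec:levy}

For $s>0$ and $|e|=1$ let
\[
 V(s,e)=\langle ae,e\rangle+\int_{|h|\le s}\langle h,e\rangle^2\,\nu(dh).
\]
If this variance is small in one direction, then the larger jumps are almost invariant under short translations in all directions.

\begin{Prop}\label{prop:alt}
Assume {\rm(A-1)} and {\rm(A-2)}, and fix $\beta\in(0,\frac1{4A}]$ such that $(2\sqrt\beta)^\gamma\le\frac1{8A^3}$. If $s\le1$ and $V(s,e)<\beta s^2P(s)$ for some unit vector $e$, then
\[
 \|\nu_{s/2}\|\ge\frac{P(s)}{2A}\qquad\text{and}\qquad
 \|\nu_{s/2}^k-\nu_{s/2}\|\le\frac{P(s)}{4A}\quad\text{for all }|k|=\sqrt\beta\,s.
\]
\end{Prop}

\proof
By (A-1),
\[
 P(s)/A\le P(s,e)\le\beta P(s)+\nu(|h|>s)\le\beta P(s)+\|\nu_{s/2}\|,
\]
which gives the first inequality. Similarly,
\[
 P(\sqrt\beta s)/A\le P(\sqrt\beta s,e)\le\frac{V(s,e)}{\beta s^2}+\nu(|h|>s)\le2P(s).
\]
Now (A-2) yields $\|\nu_{s/2}^k-\nu_{s/2}\|\le 2A^2(2\sqrt\beta)^\gamma P(s)\le P(s)/(4A)$.
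\qed

When the variance is not small we use a barrier.

\begin{Prop}\label{prop:bar}
Let $\delta>0$, $\tau\in(0,1]$, $s=\tau\delta$, $N\ge1$ and $b(x)=e^{-N|x|^2/\delta^2}$. Let $L'$ be obtained from $L$ by replacing $\nu$ with a symmetric measure $\nu'\le\nu$ that agrees with $\nu$ on $\{|h|\le s\}$. Then for $x=|x|e$
\begin{align}
 \frac{L'b(x)}{b(x)}&\ge-2NP(\delta),\label{eq:bar1}\\
 \frac{L'b(x)}{b(x)}&\ge\frac{N^2|x|^2}{2\delta^4}V(s,e)-\frac{N^2\tau^4}4P(s)-2NP(\delta).\label{eq:bar2}
\end{align}
\end{Prop}

\proof
By scaling we may take $\delta=1$. Then
\[
 \frac{L'b(x)}{b(x)}=4N^2\langle ax,x\rangle-2N\tr a+\int J\,d\nu',\qquad J(h)=e^{-N|h|^2}\cosh(2N\langle x,h\rangle)-1.
\]
Since $J(h)\ge-N(1\wedge|h|^2)$, we get \eqref{eq:bar1}. Put $p=2N|\langle x,h\rangle|$ and $q=N|h|^2$. The inequalities $e^t\ge1+t+t_+^2/2$ and $(p-q)_+^2\ge p^2/2-q^2$ give
\[
 J(h)\ge-q+\tfrac14(p-q)_+^2\ge-N|h|^2+\tfrac12N^2\langle x,h\rangle^2-\tfrac14N^2|h|^4.
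\]
We use this bound for $|h|\le\tau$ and the previous one for $|h|>\tau$. As $\int_{|h|\le\tau}|h|^4\,\nu(dh)\le\tau^4P(\tau)$, \eqref{eq:bar2} follows.
\qed

\section{Difference estimates}\label{sec:diff}

In this section we recover information on $\nu$ from the harmonic functions of a single generator $L\neq0$.

\begin{Prop}\label{prop:nec}
Let $\gamma\in(0,1)$. Assume that \eqref{eq:H} holds with constant $c_0$ for all $r\le1$ and all $u\in C_b^2(\R^d)$ with $Lu=0$ in $B_r$. Then {\rm(A-1)} holds, and
\begin{equation}\label{eq:nec}
 \|\nu_r^v-\nu_r\|\le c\sum_{n=0}^\infty\Bigl(\frac{2^{-n}|v|}r\Bigr)^\gamma P(2^{-n}|v|),\qquad0<|v|\le r\le1.
\end{equation}
The constants $A$ and $c$ depend only on $d$, $\gamma$ and $c_0$.
\end{Prop}

\proof
We begin with (A-1). Fix $\lambda\in(0,\frac18)$ with $c_0(2\lambda)^\gamma\le\frac14$, let $g(x)=\sin(\langle x,e\rangle/(\lambda r))$, and define $u$ as in Lemma \ref{lem:harm}. Since $|Lg|\le2P(\lambda r,e)$, Dynkin's formula gives $|u-g|\le72P(\lambda r,e)/P(r)$. For small $\eps$ we have $L(\varphi_\eps*u)=0$ in $B_{r/2}$, so the values of $\varphi_\eps*u$ at $0$ and $\lambda re$ differ by at most $\frac14$. Letting $\eps\to0$,
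\[
 \sin1\le\tfrac14+144\,P(\lambda r,e)/P(r).
\]
Together with $P(\lambda r,e)\le\lambda^{-2}P(r,e)$ this proves (A-1).

Next we fix $k\in C_c^\infty(B_1)$ with $\int k=0$ and show that
\begin{equation}\label{eq:LP}
 \|k_\rho*\nu_r\|_{L^1}\le c\,(\rho/r)^\gamma P(\rho),\qquad0<\rho\le r\le1,
\end{equation}
where $c$ may depend on $k$. By \eqref{eq:parts} we may assume $\rho<r/64$. Since $\gamma<1$, averaging over $s\in[\frac r4,\frac r2]$ shows that for some $s$ in this interval
\begin{equation}\label{eq:radius}
 \int_{|h|>r/8}\bigl||h|-s\bigr|^{-\gamma}\,\nu(dh)\le c\,r^{-\gamma}P(r).
\end{equation}
Let $g$ be a Borel function which vanishes in $B_{r/2}$ and satisfies $|g|\le1$. Define $u$ as in Lemma \ref{lem:harm} for the ball $B_s$, so that $u=g+u\mathbf 1_{B_s}$. Put $W=k_\rho*(u\mathbf 1_{B_s})$. We have $L(k_\rho*u)(0)=0$, and $k_\rho*g$ vanishes near $0$. Therefore
\begin{equation}\label{eq:dual}
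 \int k_\rho*g\,d\nu=-LW(0).
\end{equation}

Suppose that $t=s-|x|>8\rho$. For small $\eps$, the assumption applied in $B_{t/2}(x)$ bounds the oscillation of $\varphi_\eps*u$ on $B_\rho(x)$ by $c(\rho/t)^\gamma$. Since $k$ and its derivatives have integral zero, letting $\eps\to0$ gives
\[
 |W(x)|+\rho^2|\nabla^2W(x)|\le c\,(\rho/t)^\gamma.
\]
This applies to all $|x|\le r/8$, with $t\ge r/8$. Moreover, $W$ is bounded and vanishes outside $B_{s+\rho}$, so that $|W(x)|\le c\rho^\gamma\bigl||x|-s\bigr|^{-\gamma}$ on all of $\R^d$. Using \eqref{eq:parts} and \eqref{eq:radius} we obtain
\[
 |LW(0)|\le c\,(\rho/r)^\gamma P(\rho)+\int_{|h|>r/8}|W|\,d\nu\le c\,(\rho/r)^\gamma P(\rho).
\]
Take the supremum over $g$ in \eqref{eq:dual}, with $k(-\,\cdot)$ in place of $k$. The result is
\[
 \int_{|y|\ge r/2}|k_\rho*\nu(y)|\,dy\le c\,(\rho/r)^\gamma P(\rho).
\]
Finally,
\[
 k_\rho*\nu_r(y)-\chi(|y|/r)\,k_\rho*\nu(y)=\int_{|h|>r/2}k_\rho(y-h)\bigl(\chi(|h|/r)-\chi(|y|/r)\bigr)\,\nu(dh)
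\]
has $L^1$ norm at most $c(\rho/r)P(r)$. This proves \eqref{eq:LP}.

Now let $\delta=|v|$. Then
\[
 \|\nu_r^v-\nu_r\|\le2\|\nu_r-\varphi_\delta*\nu_r\|+\delta\|\nabla\varphi_\delta*\nu_r\|_{L^1}.
\]
The last term is bounded by \eqref{eq:LP} with $k=\partial_l\varphi$, $l=1,\dots,d$. For $k=\varphi_{1/2}-\varphi$ the series $\sum_{n\ge0}k_{2^{-n}\delta}*\nu_r$ converges weakly to $\nu_r-\varphi_\delta*\nu_r$. Applying \eqref{eq:LP} to each of its terms gives \eqref{eq:nec}.
\qed

\section{Regularity of harmonic functions}\label{sec:reg}

\proof[Proof of Theorem \ref{tm:suff}]
The assumptions are preserved when $u$ is replaced by $u(rx/2)$ and the equation is rescaled accordingly. After division by a constant we may thus assume that $u$ is a solution in $B_2$, that $\|u\|_\infty\le\frac12$, and that $|f_{ij}(x)-f_{ij}(y)|\le|x-y|^\gamma P_{ij}(|x-y|)$ in $B_2$.

\emph{Step 1: constants.} The function
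\[
 \omega(t)=2-(1+t)^\gamma-(1-t)^\gamma,\qquad 0<t\le1,
\]
is increasing and takes values in $(0,1)$. Choose $\rho\in(0,\frac12)$ such that
\begin{equation}\label{eq:rho}
 2-\rho^\gamma-(2+\rho)^\gamma\ge\tfrac34\omega(1).
\end{equation}
With $\beta$ from Proposition \ref{prop:alt}, put
\[
 \tau=\sqrt\beta\,\rho,\qquad N=16\tau^{-4},\qquad t=\sqrt\beta\,\tau,\qquad\eta=\frac{\omega(t)}{64AN}.
\]
These numbers depend only on $\gamma$ and $A$. We will prove that, for a sufficiently small $\eps=\eps(d,\gamma,A)\in(0,2^{-8})$,
\[
 \theta:=\sup_{x\in B_1,\ y\in\R^d}\left[u(x)-u(y)-\Bigl(\frac{|x-y|}{\eps(1-|x|^2)}\Bigr)^\gamma\right]\le0.
\]
This implies the theorem. The constants $c$ below do not depend on $\eps$.

\emph{Step 2: an extremal pair.} Suppose that $\theta>0$. If the expression in brackets exceeds $\theta/2$, then $|x-y|\le\eps(1-|x|^2)$ and $u(x)-u(y)>\theta/2$. By uniform continuity of $u$ on $B_{3/2}$, both $|x-y|$ and $1-|x|^2$ are then bounded away from zero. Hence the supremum is attained at a pair $x_0\ne y_0$. Set
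\[
 v=y_0-x_0,\quad\delta=|v|,\quad R=1-|x_0|^2,\quad m=\Bigl(\frac\delta{\eps R}\Bigr)^\gamma,\quad S=\sqrt\eps\,R.
\]
Then $\delta\le\eps R=\sqrt\eps\,S$. The ball $U=\overline{B_{4S}(x_0)}$ lies in $B_1$, and $q(x)=\bigl(R/(1-|x|^2)\bigr)^\gamma$ satisfies
\begin{equation}\label{eq:q}
 |q-1|\le c\sqrt\eps,\qquad|\nabla^2q|\le cR^{-2}=c\eps S^{-2}\qquad\text{in }U.
\end{equation}
By the definition of $\theta$,
\begin{equation}\label{eq:basic}
 u(x)-u(y)\le\theta+m\,q(x)\,(|x-y|/\delta)^\gamma,\qquad x\in U,\ y\in\R^d,
\end{equation}
with equality at $(x_0,y_0)$. Define the increment $w$ and its defect $g$ by
\[
 w(x)=u(x)-u(x+v)=\theta+m\,\bigl(q(x)-g(x)\bigr),\qquad x\in U.
\]
Then $g$ is continuous, $g\ge0$ and $g(x_0)=0$.

We need two lower bounds for $g$. If $|x-y_0|\le\rho\delta$, then \eqref{eq:basic} gives
\begin{align*}
 w(x)&=[u(x)-u(y_0)]+[u(x_0)-u(x+v)]-[u(x_0)-u(y_0)]\\
 &\le\theta+m\bigl(q(x)\rho^\gamma+(2+\rho)^\gamma-1\bigr).
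\end{align*}
By \eqref{eq:rho} and \eqref{eq:q}, for small $\eps$,
\begin{equation}\label{eq:ball}
 g(x)\ge\tfrac12\omega(1)\qquad\text{if }|x-y_0|\le\rho\delta.
\end{equation}
Similarly, if $x$ and $x+tv$ belong to $U$, then
\begin{align*}
 w(x)+w(x+tv)&=[u(x)-u(x+(1+t)v)]+[u(x+tv)-u(x+v)]\\
 &\le2\theta+m\bigl(q(x)(1+t)^\gamma+q(x+tv)(1-t)^\gamma\bigr),
\end{align*}
and so, for small $\eps$,
\begin{equation}\label{eq:two}
 g(x)+g(x+tv)\ge\tfrac34\omega(t).
\end{equation}

\emph{Step 3: the contact point.} Let $b(x)=e^{-N|x-y_0|^2/\delta^2}$ and let $x_1$ be a maximum point of $\eta b-g$ in $U$. The maximum is at least $\eta b(x_0)=\eta e^{-N}>0$. Hence $b(x_1)\ge e^{-N}$ and $g(x_1)<\eta$. In view of \eqref{eq:ball},
\begin{equation}\label{eq:x1}
 \rho\delta\le|x_1-y_0|\le\delta.
\end{equation}
In particular, $x_1+h$ and $x_1+v+h$ are interior points of $U$ for $|h|\le2S$. For such $h$ put
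\[
 G(h)=(\eta b-g)(x_1)-(\eta b-g)(x_1+h).
\]
Then
\begin{equation}\label{eq:G}
 G(h)\ge0\qquad\text{and}\qquad G(h)\ge g(x_1+h)-\eta.
\end{equation}
With $\psi=m(q-\eta b)$ we have
\begin{equation}\label{eq:touch}
 w(x_1+h)-w(x_1)=\psi(x_1+h)-\psi(x_1)-mG(h).
\end{equation}
Note also that $w(x_1)\ge m(q(x_1)-\eta)>m/2$ for small $\eps$.

\emph{Step 4: the equation.} Let $s=\tau\delta$ and $\sigma=s/4$. By \eqref{eq:touch} and Lemma \ref{lem:visc}, for every $\zeta>0$ there are $L=L_{ij}$, $f=f_{ij}$ and points $x^*\in B_\zeta(x_1)$, $y^*\in B_\zeta(x_1+v)$ such that
\begin{equation}\label{eq:visc}
 -\zeta\le L^\sigma\psi(x_1)+T^\sigma u(x^*)-T^\sigma u(y^*)+f(x^*)-f(y^*).
\end{equation}
Split the L\'evy measure of $L$ as $\nu=\nu'+\nu_S$, and let $L'$ be the generator with data $a$ and $\nu'$. The measure $\nu'$ is carried by $\{|h|\le2S\}$ and agrees with $\nu$ on $\{|h|\le S\}$.

The function $u$ is uniformly continuous on $U$, and $\nu(|h|>\sigma)$ is bounded over $\cL$. By \eqref{eq:touch}, the term $L^\sigma\psi(x_1)$ and the contribution of $\nu'$ to \eqref{eq:visc} therefore add up to
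\[
 mL'q(x_1)-m\eta L'b(x_1)-m\int_{|h|>\sigma}G\,d\nu'+o(1)\qquad(\zeta\to0),
\]
uniformly in $L$. By \eqref{eq:q} and \eqref{eq:parts}, $L'q(x_1)\le c\eps P(2S)\le c\eps P(\delta)$.

For small $\zeta$ we have $\delta/2\le|x^*-y^*|\le2\delta$ and $u(x^*)-u(y^*)\ge m/2$. Since $(\delta/S)^\gamma=\eps^{\gamma/2}m$, condition (A-2) shows that the contribution of $\nu_S$ is
\begin{multline*}
 \int\bigl(u(x^*+h)-u(y^*+h)\bigr)\,\nu_S(dh)-\bigl(u(x^*)-u(y^*)\bigr)\|\nu_S\|\\
 \le4A\eps^{\gamma/2}mP(\delta)-\tfrac m2\|\nu_S\|.
\end{multline*}
Finally, $f(x^*)-f(y^*)\le8\delta^\gamma P(\delta)\le8\eps^\gamma mP(\delta)$.

As $\inf_{\cL}P(\delta)>0$, we can take $\zeta$ so small that $\zeta+o(1)\le\eps mP(\delta)$. Thus some $L\in\cL$ satisfies
\begin{equation}\label{eq:key}
 \eta L'b(x_1)+\int_{|h|>\sigma}G\,d\nu'+\tfrac12\|\nu_S\|\le c_1\eps^{\gamma/2}P(\delta),
\end{equation}
where $c_1=c_1(d,\gamma,A)$.

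\emph{Step 5: the alternative.} Let $e=(x_1-y_0)/|x_1-y_0|$. Assume first that $V(s,e)\ge\beta s^2P(s)$. Since $\beta\rho^2=\tau^2$, it follows from \eqref{eq:bar2} and \eqref{eq:x1} that
\[
 \frac{L'b(x_1)}{b(x_1)}\ge\Bigl(\frac{N^2\tau^4}4-2N\Bigr)P(s)=2NP(s)\ge P(\delta).
\]
The other two terms on the left of \eqref{eq:key} are non-negative, so
\begin{equation}\label{eq:c1}
 \eta e^{-N}\le c_1\eps^{\gamma/2}.
\end{equation}

Assume now that $V(s,e)<\beta s^2P(s)$. The measure $\mu=\nu_{s/2}-\nu_S$ satisfies $0\le\mu\le\nu'$ and is carried by $\{\sigma<|h|\le2S\}$. Let $k=tv$, so that $|k|=\sqrt\beta s$, and let $\pi=\mu\wedge\mu^{-k}$. By Proposition \ref{prop:alt},
\[
 \|\pi\|=\|\mu\|-\tfrac12\|\mu^k-\mu\|\ge\frac{P(s)}{4A}-2\|\nu_S\|.
\]
Both $\pi$ and $\pi^k$ are dominated by $\mu$. Hence \eqref{eq:G} and \eqref{eq:two} give
\[
 \int_{|h|>\sigma}G\,d\nu'\ge\frac12\int\bigl(G(h)+G(h+k)\bigr)\,\pi(dh)\ge\frac12\Bigl(\frac34\omega(t)-2\eta\Bigr)\|\pi\|\ge\frac{\omega(t)}4\|\pi\|.
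\]
Since $\omega(t)<1$, the last two terms on the left of \eqref{eq:key} add up to at least $\omega(t)P(\delta)/(16A)$. By \eqref{eq:bar1}, the first term is at least $-2N\eta P(\delta)=-\omega(t)P(\delta)/(32A)$. Therefore
\begin{equation}\label{eq:c2}
 \frac{\omega(t)}{32A}\le c_1\eps^{\gamma/2}.
\end{equation}

For small $\eps$ both \eqref{eq:c1} and \eqref{eq:c2} are false. This contradiction shows that $\theta\le0$.
\qed

\proof[Proof of Theorem \ref{tm:main}]
Theorem \ref{tm:suff} shows that (iii) implies (ii), and (i) is a special case of (ii).

Assume (i). Given $\gamma<\gamma_0$, choose $\gamma_1\in(\gamma,\gamma_0)$ and put $\eps=(\gamma_1-\gamma)/3$. Proposition \ref{prop:nec} gives (A-1), as well as \eqref{eq:nec} with exponent $\gamma_1$, uniformly over $\cL$. Let $0<|v|\le r\le1$. If $\alpha_L\ge\gamma+\eps$, then by \eqref{eq:order}
\[
 \|\nu_r^v-\nu_r\|\le2P(r)\le2C_\eps(|v|/r)^\gamma P(|v|).
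\]
Otherwise $\alpha_L+\eps\le\gamma_1-\eps$, and \eqref{eq:nec} and \eqref{eq:order} give
\[
 \|\nu_r^v-\nu_r\|\le c\,C_\eps\sum_{n=0}^\infty2^{-n\eps}\,(|v|/r)^{\gamma_1}P(|v|).
\]
In both cases (A-2) holds with a constant independent of $L$.
\qed

\section{Examples}\label{sec:ex}

Note that (A-1) and (A-2) are preserved, with the same $A$, under linear combinations of generators with positive coefficients.

\subsection{Isotropic unimodal processes}

Let $a$ be a multiple of the identity and $\nu(dh)=j(|h|)\,dh$ with $j$ non-increasing. This includes all subordinate Brownian motions. By isotropy, $P(r)\le d\,P(r,e)$.

The function $j(|h|)\wedge j(r)$ is a mixture of indicators of balls $B_s$ with $s\ge r$. For $|v|\le r\le s$, translation by $v$ changes $\chi(|\cdot|/r)\mathbf 1_{B_s}$ by at most $c|v|s^{d-1}$ in $L^1$. Hence
\[
 \|\nu_r^v-\nu_r\|\le c\,\frac{|v|}r\int j(|h|)\wedge j(r)\,dh\le c\,\frac{|v|}r\,\nu(|h|>r/2)\le c\,\frac{|v|}r\,P(r),
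\]
with $c=c(d)$. So Theorem \ref{tm:suff} applies to every family of such processes and every $\gamma<1$.

\subsection{Rough kernels}

For an $\alpha$-stable process, $P(r)=P(1)r^{-\alpha}$. Condition (A-1) holds exactly when the process is not confined to a hyperplane, and (A-2) is automatic for $\gamma\le\alpha$. For $\gamma>\alpha$ it reduces by scaling to $\|\nu_1^v-\nu_1\|=O(|v|^{\gamma-\alpha})$.

In Example 3, condition (A-1) holds. For $r\le1$ we have $P(r)\asymp r^{-\alpha}$ if $\alpha>0$, and $P(r)\asymp\log(2/r)$ if $\alpha=0$. Let $s(\kappa)$ be the supremum of those $s\in[0,1]$ for which
\begin{equation}\label{eq:kappa}
 \int_{1<|h|<2}|\kappa(h+v)-\kappa(h)|\,dh=O(|v|^s),\qquad v\to0.
\end{equation}
If \eqref{eq:kappa} holds with $s>0$, summation over dyadic annuli gives $\|\nu_r^v-\nu_r\|\le c\,r^{-\alpha}(|v|/r)^s$. Conversely, (A-2) with $r=\frac14$ implies \eqref{eq:kappa} for all $s\in[0,\gamma-\alpha)$. By Theorem \ref{tm:main}, the critical exponent of a finite family of such generators is the smallest of the numbers
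\[
 1\wedge(\alpha+s(\kappa)).
\]
At order zero, H\"older estimates thus hold if and only if $s(\kappa)>0$.

\subsection{Generators without a definite order}

\proof[Proof of Proposition \ref{prop:count}]
Let $k$ be an even Schwartz function on $\R$ with $0\le k\le\frac1{16}$ and $\int k=1$, whose Fourier transform is supported in $[-1,1]$. For $\delta\in(0,\frac14)$ put $\xi_\pm=\delta^{-2}\pm\delta^{-1}$ and
\[
 p(x)=\cos(x/\delta^2)\cos(x/\delta)=\tfrac12(\cos\xi_+x+\cos\xi_-x).
\]
Then $\int kp=0$ and $k*(kp)=0$. Define
\[
 L_0u=\delta^2u''+k*u-u,\qquad Ku=(kp)*u,\qquad L^\delta_\pm=L_0\pm K.
\]
The operators $L_\pm^\delta$ have the even L\'evy densities $k(1\pm p)\ge0$, and $\frac34\le P(1)\le2$.

We first check the linear estimates. The operators $L_0$ satisfy (A-1) and (A-2) uniformly in $\delta$, because for them $\|\nu_r^v-\nu_r\|\le c|v|$ and $P(1)\ge\frac34$. Let $u\in C_b^2(\R)$ and $L_\pm^\delta u=0$ in $(-r,r)$. Put $z=-Q*Ku$, where $Q(x)=e^{-|x|/\delta}/(2\delta)$. Then $\delta^2z''-z=Ku$ and $k*z=0$, so that $L_0(u\pm z)=0$ in $(-r,r)$. Clearly $\|z\|_\infty\le\|u\|_\infty$. Integration by parts shows that $kp$ has a primitive with $L^1$ norm at most $c\delta^2$. Since $\|Q''\|\le2\delta^{-2}$, we also get $\|z'\|_\infty\le c\|u\|_\infty$. Theorem \ref{tm:suff} applied to $u\pm z$ now gives \eqref{eq:H} for $u$, for every $\gamma<1$ and uniformly in $\delta$.

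The nonlinear equation is $L_0u+|Ku|=0$. Given a continuous $u$ equal to $p$ outside $(-1,1)$, let $\tilde u$ be the continuous solution of
\[
 \tilde u-\delta^2\tilde u''=k*u+|Ku|\ \text{ in }(-1,1),\qquad\tilde u=p\ \text{ elsewhere}.
\]
By the maximum principle and $k\le\frac1{16}$, the map $u\mapsto\tilde u$ is a contraction with constant $\frac14$. Its fixed point $u_\delta$ is a classical solution with $\|u_\delta\|_\infty\le3$. In $(-1,1)$ we have $|u_\delta''|\le c\delta^{-2}$ and hence $|u_\delta'|\le c\delta^{-1}$. Integrating by parts, we find that as $\delta\to0$
\[
 \int k(x-y)e^{-i\xi_\pm y}u_\delta(y)\,dy\to\frac{\lambda(x)}4,\qquad\lambda(x)=\int_{|y|>1}k(x-y)\,dy\ge\frac78,
\]
uniformly for $|x|\le1$. Thus $Ku_\delta=\frac14\lambda p+o(1)$ on $[-1,1]$, and in the sense of distributions
\begin{equation}\label{eq:limit}
 |Ku_\delta(\delta x)|=\tfrac14\lambda(0)\,|\cos(x/\delta)|\,|\cos x|+o(1)\to\frac{\lambda(0)}{2\pi}|\cos x|.
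\end{equation}

Suppose that the functions $u_\delta$ are equicontinuous at $0$. Then $u_\delta(\delta x)-u_\delta(0)\to0$ locally uniformly. The functions $k*u_\delta$ are uniformly Lipschitz. The equation therefore shows that $|Ku_\delta(\delta x)|$, minus a constant depending on $\delta$, tends to zero in distributions. This contradicts \eqref{eq:limit}.
\qed

\subsection{Measurable coefficients and exponents above one}\label{sub:limits}

Let $k_+$ and $k_-$ be smooth radial probability densities supported in $\{4<|h|<5\}$ and $\{9<|h|<10\}$, respectively. Put $K_\pm u=k_\pm*u-u$, $D_+=\{3\le|x|\le6\}$ and $D_-=\{8\le|x|\le11\}$.

Theorem \ref{tm:suff} applies to the pair $L_\pm=-\log(1-\Delta)+MK_\pm$, where $M>0$. Take $g\in C_c^\infty(\R^d)$ with $g=0$ in $B_2$ and $g=\pm1$ in $D_\pm$, and let
\[
 u(x)=g(x)+\frac{\cos(x_1/\delta)}{\log(1+\delta^{-2})}.
\]
If $M$ is a large constant and $\delta$ is small, then $L_-u<0<L_+u$ in $B_1$. So $u$ is harmonic in $B_1$ for an $x$-dependent convex combination of $L_+$ and $L_-$, while all its H\"older seminorms tend to infinity as $\delta\to0$. Thus there is no H\"older estimate for measurable coefficients under the assumptions of Theorem \ref{tm:suff}.

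Finally, harmonic functions of $K_+$ and of $K_-$ are smooth. On the other hand, any bounded continuous function equal to $|x_1|$ in $B_1$ and to $\pm x_1$ in $D_\pm$ solves $\max(K_+u,K_-u)=0$ in $B_1$. Hence Theorem \ref{tm:main} does not extend to exponents larger than one.

\appendix
\section{Increments of viscosity solutions}

The following lemma is a local version of a standard fact (cf. \cite[Section 5]{CS}). We include the proof because $u$ is only Borel outside $D$.

\begin{Lem}\label{lem:visc}
Let $u$ be a viscosity solution of \eqref{eq:isaacs-f} in $D$, and assume that $Z=\overline{B_{3\sigma}(x_1)}\cup\overline{B_{3\sigma}(x_1+v)}\subset D$. Let $\psi$ be of class $C^2$ near $B=\overline{B_{2\sigma}(x_1)}$, and suppose that $u-u(\cdot+v)-\psi$ attains its maximum over $B$ at $x_1$. Then for every $\zeta>0$ there are indices $i,j$ and points $x^*\in B_\zeta(x_1)$, $y^*\in B_\zeta(x_1+v)$ such that
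\[
 L_{ij}^\sigma\psi(x_1)+T_{ij}^\sigma u(x^*)-T_{ij}^\sigma u(y^*)+f_{ij}(x^*)-f_{ij}(y^*)\ge-\zeta.
\]
\end{Lem}

\proof
Adding $\eta|x-x_1|^2$ to $\psi$ changes $L^\sigma\psi$ by at most $2\eta\sigma^2\sup_{\cL}P(\sigma)$. We may therefore assume that the maximum is strict. The functions
\[
 u^n(x)=\max_{z\in Z}\bigl(u(z)-n|x-z|^2\bigr),\qquad u_n(x)=\min_{z\in Z}\bigl(u(z)+n|x-z|^2\bigr)
\]
converge to $u$ uniformly on $Z$, and $u^n$ and $-u_n$ are semiconvex.

We use two facts about a semiconvex function $\Psi$ (see \cite{Je} and \cite[Appendix]{CIL}). First, it has a second order Taylor expansion almost everywhere. Second, if $\max_B\Psi>\max_{\partial B}\Psi$, then for every $\eta>0$ the set of points at which $\Psi-\langle p,\cdot\rangle$ attains its maximum over $B$ for some $|p|\le\eta$ has positive measure. Consequently, for large $n$ there are $p_n\to0$ and $z_n\to x_1$ such that
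\[
 u^n-u_n(\cdot+v)-\psi-\langle p_n,\cdot\rangle
\]
attains its maximum over $B$ at $z_n$, and such that $u^n$ and $u_n$ have second order expansions at $z_n$ and $z_n+v$, respectively. For large $n$ and all $L\in\cL$ it follows that
\begin{equation}\label{eq:app}
 L^\sigma u^n(z_n)-L^\sigma u_n(z_n+v)\le L^\sigma\psi(z_n).
\end{equation}

Let $x_n^*\in Z$ realize the maximum in the definition of $u^n(z_n)$. Then $x_n^*\to x_1$, and for large $n$
\[
 u(x_n^*+h)-u(x_n^*)\le u^n(z_n+h)-u^n(z_n),\qquad|h|\le\sigma.
\]
For $\eta>0$, the Taylor polynomial of the right-hand side plus $\eta|h|^2$ is therefore a test function for $u$ in a small ball around $x_n^*$. In a sufficiently small ball it exceeds the right-hand side by at most $2\eta|h|^2$. Using the definition of a solution and letting $\eta\to0$ we get
\[
 \inf_i\sup_j\bigl(L_{ij}^\sigma u^n(z_n)+T_{ij}^\sigma u(x_n^*)+f_{ij}(x_n^*)\bigr)\ge0.
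\]
In the same way there are $y_n^*\to x_1+v$ with
\[
 \inf_i\sup_j\bigl(L_{ij}^\sigma u_n(z_n+v)+T_{ij}^\sigma u(y_n^*)+f_{ij}(y_n^*)\bigr)\le0.
\]
Hence the supremum over $i,j$ of the difference of the two expressions in parentheses is non-negative. It remains to apply \eqref{eq:app} and to note that $L^\sigma\psi(z_n)\to L^\sigma\psi(x_1)$ uniformly over $\cL$.
\qed

\end{document}
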